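\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\sech}{sech}

\title[Large solutions around undercompressive shocks]{Contraction and decay of large solutions around undercompressive shocks of the modified KdV--Burgers equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the undercompressive (nonclassical) shock profiles of the cubic conservation law with viscosity and dispersion. We prove that each of them is asymptotically stable under every $H^1$ perturbation, whatever the size of the perturbation and the strength of the shock. A weighted $L^2$ distance to a shifted profile is non-increasing in time. If the perturbation is also integrable, it decays in $L^2$ at the optimal rate $t^{-1/4}$, and the shift converges. The limit of the shift is not determined by conservation of mass, and we give an explicit formula for it. Earlier stability results for these waves concern small perturbations.
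\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
We consider the modified Korteweg--de Vries--Burgers equation
\begin{equation}\label{mKdVB}
u_t+(u^3)_x=\nu u_{xx}+\gamma\nu^2u_{xxx},\qquad t>0,\quad x\in\R,
\end{equation}
where $\nu,\gamma>0$. It is the basic model in the theory of nonclassical shocks \cite{HL,LeFloch,EHS}. Put $\mu:=\frac13\sqrt{2/\gamma}$. Jacobs, McKinney and Shearer \cite{JMS} showed that \eqref{mKdVB} has an undercompressive traveling wave $\tilde u(x-\sigma t)$ from $u_-$ to $u_+$ exactly when
\[
|u_-|>2\mu,\qquad u_+=-u_-+\mu\operatorname{sgn}u_-.
\]
Its speed $\sigma$ is smaller than both characteristic speeds $3u_\pm^2$, so the entropy conditions of Lax and Oleinik fail.

By the symmetry $u\mapsto-u$ we may assume $u_-<-2\mu$. Set
\[
A:=\frac{u_+-u_-}2,\qquad \ell:=\frac{\sqrt{2\gamma}\,\nu}A,\qquad \e:=\frac{3\mu}{2A},\qquad
u=-\frac\mu2+A\,w\Big(\frac{A^2t}\ell,\frac{x-\sigma t}\ell\Big).
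\]
Then $\sigma=A^2+\frac34\mu^2$, and \eqref{mKdVB} becomes
\begin{equation}\label{eq}
w_t+F(w)_x=\e w_{xx}+\tfrac12w_{xxx},\qquad F(w):=(w^2-1)(w-\e).
\end{equation}
The shock becomes the stationary solution $\phi(x):=\tanh x$, which satisfies
\begin{equation}\label{profile}
\phi'=1-\phi^2,\qquad F(\phi)=\e\phi'+\tfrac12\phi''.
\end{equation}
The undercompressive shocks of \eqref{mKdVB} correspond exactly to $0<\e<1$, with $\e\to0$ as the amplitude tends to infinity. In this frame the characteristic speeds are
\[
c_\pm:=F'(\pm1)=2(1\mp\e)>0.
\]
Thus waves enter the shock from the left and leave it on the right.

The known stability theory for these waves is local. Dodd \cite{Dodd} proved spectral stability for small $\e$. Together with the pointwise estimates of Howard and Zumbrun \cite{HZ}, this yields orbital asymptotic stability under small localized perturbations. For $\e=0$, the profile $\phi$ is the kink of the defocusing mKdV equation, whose small $L^2$ perturbations were studied in \cite{MV,BK}.

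Much more is known for shocks that satisfy the entropy condition. Without dispersion, Freist\"uhler and Serre \cite{FS} proved $L^1$ stability under large perturbations, using the comparison principle. The method of $a$-contraction with shifts \cite{KV17,KV21,Kang} gives contraction of $L^2$ type. With this method, Kang and Oh \cite{KO} obtained contraction and $t^{-1/4}$ decay for large perturbations of weak planar shocks with convex flux. Large perturbations of KdV--Burgers shocks, for which the flux is quadratic, are treated in \cite{BBHY,CEKS1,CEKS2,CRS}. For the cubic flux, recent works concern degenerate Oleinik shocks attached to rarefaction waves, without dispersion \cite{KKS} and with it \cite{EHK}, and monotone shocks under small $H^1$ perturbations \cite{DYZZ}.

We know of no earlier stability result for large perturbations of an undercompressive shock. Here we settle this problem for \eqref{mKdVB}, in the whole range $0<\e<1$.

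\subsection{Main results}
We use the decreasing weight
\begin{equation}\label{weight}
a(x):=\frac1{1+\la+\phi(x)},\qquad \la:=10^{-4}\e,
\end{equation}
which satisfies $1/3\le a\le1/\la$. Given a solution $w$ and a shift $X(t)$, we write
\begin{equation}\label{vdef}
v(t,x):=w(t,x+X(t))-\phi(x),\qquad D(t):=\int_\R\big(v_x^2+\phi'v^2\big)\,dx.
\end{equation}

\begin{theorem}\label{main}
Let $0<\e<1$ and $v_0\in H^1(\R)$. Then \eqref{eq} has a unique global solution with $w(0)=\phi+v_0$ and
\[
w-\phi\in C([0,\infty);H^1)\cap L^2_{loc}([0,\infty);H^2).
\]
There is a $C^1$ shift $X$ with $X(0)=0$ such that, for a.e. $t>0$,
\begin{equation}\label{contraction}
\frac d{dt}\int_\R a\,v^2\,dx+10^{-4}\big(\dot X^2+\e D\big)\le0.
\end{equation}
Moreover,
\begin{equation}\label{asymptotic}
\lim_{t\to\infty}\big(\|v(t)\|_{L^\infty}+\|v_x(t)\|_{L^2}+|\dot X(t)|\big)=0.
\end{equation}
\end{theorem}

\begin{remark}
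In the original variables, \eqref{contraction} gives a shift $X^\nu$ with
\[
\|u(t,\cdot+\sigma t+X^\nu(t))-\tilde u\|_{L^2}^2+\int_0^t|\dot X^\nu|^2\,d\tau\le C\|u(0)-\tilde u\|_{L^2}^2,\qquad t>0.
\]
The constant depends only on $\e$, that is, on $\gamma$ and $u_-$. In particular, the stability is uniform as $\nu\to0$.
\end{remark}

For integrable perturbations we obtain the rate of decay and the final position of the shock. Let $p$ be the probability density
\[
p(x):=\frac{\sin\pi\e}{2\pi\e}\,e^{2\e x}\sech^2x .
\]

\begin{theorem}\label{decay}
In Theorem \ref{main}, assume also that $v_0\in L^1(\R)$, and set
\begin{equation}\label{Xinf}
X_\infty:=\frac1{2(1+\e)}\log\int_\R p(x)\exp\Big(-2\int_{-\infty}^xv_0(y)\,dy\Big)dx.
\end{equation}
Then there is $C=C(\e,v_0)$ such that
\begin{equation}\label{rate}
\|v(t)\|_{L^2}\le C(1+t)^{-1/4}\quad\text{for all }t\ge0,
\end{equation}
and $X(t)\to X_\infty$ as $t\to\infty$. In particular, $\|w(t)-\phi(\cdot-X_\infty)\|_{H^1}\to0$.

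If $m:=\int_\R v_0\,dx+2X_\infty$ is not zero, then also $\liminf_{t\to\infty}t^{1/4}\|v(t)\|_{L^2}>0$.
\end{theorem}

\begin{remark}
The number $m$ is the mass that escapes to the right. It is nonzero, for example, when $v_0$ is a positive bump placed far to the right. This loss of mass is the reason why the position of an undercompressive shock cannot be read off from $\int v_0$. Liu and Zumbrun \cite{LZ} describe the position through an additional invariant of the linearized equation. Formula \eqref{Xinf} comes from an exact invariant of the nonlinear equation.
\end{remark}

The contraction persists for planar shocks on thin cylinders. Let $\mathbb T_L:=\R/L\mathbb Z$ and $n\ge2$. On $\Omega:=\R\times\mathbb T_L^{n-1}$, with $x=(x_1,x')$, consider the modified Zakharov--Kuznetsov--Burgers equation
\begin{equation}\label{ZK}
w_t+F(w)_{x_1}=\e\Delta w+\tfrac12\partial_{x_1}\Delta w.
\end{equation}

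\begin{theorem}\label{planar}
Let $0<\e<1$ and $L\le\sqrt\e/8$. Let $w$ solve \eqref{ZK} with $w-\phi(x_1)\in C([0,T];H^k(\Omega))$ for some $k>3+n/2$. Then there is a $C^1$ shift with $X(0)=0$ such that
\[
t\mapsto\int_\Omega a(x_1)\,|w(t,x_1+X(t),x')-\phi(x_1)|^2\,dx
\]
is non-increasing on $[0,T]$.
\end{theorem}

We make no claim about global regularity or decay for \eqref{ZK}.

\subsection{Main ideas of proof}
We follow the scheme of Kang and Oh \cite{KO}, which builds on \cite{KV21,Kang}. One differentiates a weighted relative entropy, uses the shift to penalize a single functional $Y$, and controls the bad terms by a nonlinear Poincar\'e type inequality in the variable given by the shock profile. In \cite{KO} the shock is weak, the weight is almost constant, and the decay comes from the $L^1$ contraction. None of these features is available here.

Our weight is the reciprocal of the profile plus a constant. The entropy then becomes a function of the ratio $\theta=(1+\la+w)/(1+\la+\phi)$, as in the general relative entropy method \cite{MMP}, and its derivative has a closed form (Lemma \ref{identity}). Since the weight decreases, both the dispersion and the quartic part of the entropy flux give good terms. The first effect is Kato smoothing \cite{Kato}; a weight of similar shape was used near the mKdV kink in \cite{BK}. The bad term is the cubic expression $\zeta^2+\frac23\zeta^3$, with $\zeta=\theta-1$, that appears in \cite{KV21,KO}. We bound it by a quartic expression, and control the latter by the sharp inequality \eqref{P1}. No Taylor expansion or truncation is needed.

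For the decay, we replace the $L^1$ contraction by an estimate for the antiderivative of $v$. The entropy for this estimate is exponential, in the spirit of the Cole--Hopf argument in \cite{ABS}, so that it absorbs the quadratic flux for large data. We apply it separately on the two sides of the shock. The two sides are linked by a nonlocal conservation law (Lemma \ref{invariant}), whose flux involves the Miura variable \cite{Miura}.

\subsection{Organization of paper}
Section \ref{sec:pre} contains the entropy identity and the Poincar\'e type inequalities. In Section \ref{sec:main} we deduce Theorem \ref{main} from a main proposition, which is proved in Section \ref{sec:prop}. Theorem \ref{decay} is proved in Section \ref{sec:decay}, and Theorem \ref{planar} in Appendix \ref{app}.

\section{Preliminaries}\label{sec:pre}

\subsection{Local solutions and notation}
The flow of $\partial_x^3$ is unitary on Sobolev spaces and commutes with the heat flow. Hence the usual fixed point argument for semilinear heat equations gives a unique local solution of \eqref{eq} in the class of Theorem \ref{main}. It can be continued as long as $\|w-\phi\|_{H^1}$ stays bounded. For any $C^1$ shift, the function $v$ in \eqref{vdef} satisfies
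\begin{equation}\label{veq}
v_t=\dot X(\phi+v)_x-J_x,\qquad J:=F(\phi+v)-\e(\phi+v)_x-\tfrac12(\phi+v)_{xx}.
\end{equation}
By \eqref{profile}, we also have
\begin{equation}\label{J}
J=F'(\phi)v+(3\phi-\e)v^2+v^3-\e v_x-\tfrac12v_{xx}.
\end{equation}

We use the variable $s:=1+\phi(x)\in(0,2)$ and the functions
\[
P:=s(2-s)=\frac{ds}{dx},\qquad \Phi:=s+\la=\frac1a .
\]
To $v\in H^1(\R)$ we associate
\[
\zeta:=av,\qquad \theta:=1+\zeta,\qquad q:=\theta^2-1,\qquad \Gamma:=\zeta^2+\tfrac23\zeta^3 .
\]
As a function of $s$, $\theta$ is continuous on $[0,2]$, and $\int_0^2P\theta_s^2\,ds=\int_\R\zeta_x^2\,dx<\infty$. From $q=\zeta(2+\zeta)$ we get
\begin{equation}\label{algebra}
3\Gamma=q^2-\theta^2\zeta^2,\qquad \Gamma\le\tfrac23\zeta q,\qquad \zeta=q-\theta\zeta.
\end{equation}

\subsection{Relative entropy method}
Let $b:=3+3\la+\e$, so that $3<b<17/4$. Define
\begin{align*}
Y(v)&:=\int_0^2q\,ds, &\cG(v)&:=\frac34\int_0^2\big(P^2\theta_s^2+\Phi^2q^2\big)\,ds,\\
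\cB(v)&:=b\int_0^2\Phi\,\Gamma\,ds, &\cD(v)&:=\int_0^2\Phi P\theta_s^2\,ds.
\end{align*}

\begin{lemma}\label{identity}
For any local solution and any $C^1$ shift,
\[
\frac d{dt}\,\frac12\int_\R av^2\,dx=\frac12\dot XY(v)+\cB(v)-\cG(v)-\e\cD(v).
\]
\end{lemma}

\begin{proof}
Put $V:=1+\la+\phi+v=\Phi\theta$. Then $F(\phi+v)=V^3-bV^2+b_1V+b_0$ for some constants $b_0,b_1$. We subtract from $J$ the quantity $\theta\,(F(\phi)-\e\phi'-\frac12\phi'')$, which is zero by \eqref{profile}. This gives
\[
J=\Phi^3(\theta^3-\theta)-b\Phi^2(\theta^2-\theta)-b_0\zeta-(\e\Phi+\phi')\theta_x-\tfrac12\Phi\theta_{xx}.
\]
Multiplying \eqref{veq} by $\zeta=av$, we obtain
\[
\frac d{dt}\,\frac12\int_\R av^2\,dx=\dot X\int_\R\zeta(\Phi\theta)_x\,dx+\int_\R\theta_xJ\,dx.
\]
The first integral on the right equals $-\frac12\int\Phi q_x\,dx=\frac12\int\phi'q\,dx=\frac12Y$. For the second, note that
\[
(\theta^3-\theta)\theta_x=\tfrac14(q^2)_x,\qquad (\theta^2-\theta)\theta_x=\tfrac12\Gamma_x,\qquad \zeta\theta_x=\tfrac12(\zeta^2)_x .
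\]
Integration by parts yields
\[
\int_\R\theta_xJ\,dx=-\frac34\int_\R\Phi^2\phi'q^2\,dx+b\int_\R\Phi\phi'\,\Gamma\,dx-\int_\R\Big(\e\Phi+\frac34\phi'\Big)\theta_x^2\,dx.
\]
We conclude by using $\phi'\,dx=ds$ and $\theta_x=P\theta_s$.
\end{proof}

\subsection{Nonlinear Poincar\'e type inequalities}
In this subsection and in Section \ref{sec:prop}, integrals without limits are taken over $s\in(0,2)$.

\begin{lemma}\label{poincare}
For every $v\in H^1(\R)$, with $Y=Y(v)$,
\begin{align}
\int Pq^2&\le\int P^2\theta_s^2+\frac{Y^2}2+\frac{Y^3}{12},\label{P1}\\
\int q^2&\le2(Y+2)\int P\theta_s^2+\frac{Y^2}2,\label{P2}\\
\int\zeta^2&\le\int P^2\theta_s^2+3\int P\zeta^2.\label{P3}
\end{align}
\end{lemma}

When $Y=0$, \eqref{P1} is a form of the sharp inequality of Sz.-Nagy \cite{Nagy}, applied to $\theta\sech x$. The use of a primitive of the square in such inequalities also appears in \cite{BL}.

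\begin{proof}
Let $N(s):=\int_0^sq-Y/2$, so that $N'=q$ and $N(2)=-N(0)=Y/2$. Since $2\theta\theta_s=q_s$,
\[
0\le\int(P\theta_s+N\theta)^2=\int P^2\theta_s^2+\int PNq_s+\int N^2+\int N^2N'.
\]
The last integral equals $Y^3/12$. Using $P(0)=P(2)=0$, $P'(0)=-P'(2)=2$ and $P''=-2$, we find
\[
\int PNq_s=-\int Pq^2-\frac12\int P'(N^2)'=-\int Pq^2+\frac{Y^2}2-\int N^2.
\]
This proves \eqref{P1}.

The mean of $q$ is $Y/2$, and
\[
q(s)-\frac Y2=\int_0^2\Big(\mathbf 1_{\{\tau<s\}}-\frac{2-\tau}2\Big)q_s(\tau)\,d\tau .
\]
The $L^2(ds)$ norm of the kernel is $\sqrt{P(\tau)/2}$. By the Minkowski and Cauchy--Schwarz inequalities,
\[
\Big\|q-\frac Y2\Big\|_{L^2(0,2)}^2\le2\Big(\int\sqrt P\,|\theta\theta_s|\Big)^2\le2\int\theta^2\int P\theta_s^2 .
\]
Since $\int\theta^2=Y+2$, we obtain \eqref{P2}.

Finally, $((1-s)P)'=2-3P$. Hence
\[
\int(2-3P)\zeta^2=-2\int(1-s)P\zeta\theta_s\le\int\zeta^2+\int P^2\theta_s^2,
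\]
which is \eqref{P3}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:main}

\subsection{Definition of the shift function}
We let $X$ solve
\begin{equation}\label{shift}
\dot X(t)=-64\,Y\big(w(t,\cdot+X(t))-\phi\big),\qquad X(0)=0.
\end{equation}
The value of $Y$ on the right-hand side is
\[
\int_\R(a^2\phi')(x-X)\,\big(1+\la+w(t,x)\big)^2\,dx-2 .
\]
On compact time intervals $w$ is bounded, so this expression is continuous in $t$ and globally Lipschitz in $X$. Thus \eqref{shift} has a unique $C^1$ solution for as long as $w$ exists. We note that
\begin{equation}\label{Xdot}
\dot X^2\le C(\e)\big(1+\|v\|_{L^\infty}^2\big)\int_\R\phi'v^2\,dx.
\end{equation}

\subsection{Contraction from a main proposition}

\begin{prop}\label{mainprop}
For every $\e\in(0,1)$ and every $v\in H^1(\R)$,
\begin{equation}\label{key}
\cB(v)-\cG(v)-\frac\e2\cD(v)+\frac1{400}\int_0^2\zeta^2\,ds\le31\min\big\{Y(v)^2,|Y(v)|\big\}.
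\end{equation}
\end{prop}

Combining Lemma \ref{identity}, \eqref{shift} and \eqref{key}, we get
\[
\frac d{dt}\,\frac12\int_\R av^2\,dx\le-Y^2-\frac\e2\cD-\frac1{400}\int_0^2\zeta^2\,ds.
\]
Here $Y^2=\dot X^2/4096$ and $\cD=\int_\R\Phi\zeta_x^2\,dx$. Since $v=\Phi\zeta$, $\Phi\le3$ and $\phi'\le1$, we also have $D\le6\cD+11\int_0^2\zeta^2\,ds$. This proves \eqref{contraction} on the interval of existence. In particular,
\begin{equation}\label{bounds}
\sup_t\|v(t)\|_{L^2}^2+\int\big(\dot X^2+D\big)\,dt\le C(\e)\|v_0\|_{L^2}^2 .
\end{equation}

\subsection{Global existence and large-time behavior}
We write \eqref{veq} as
\[
v_t-\dot Xv_x-\e v_{xx}-\tfrac12v_{xxx}=\dot X\phi'-F'(\phi+v)v_x-\big(F'(\phi+v)-F'(\phi)\big)\phi'.
\]
By \eqref{Xdot}, the squared $L^2$ norm of the right-hand side is at most $C(1+\|v\|_{L^\infty}^4)D$. We apply the $H^1$ energy estimate for the linear equation, together with $\|v\|_{L^\infty}^4\le\|v\|_{L^2}^2\|v_x\|_{L^2}^2$ and \eqref{bounds}, to obtain
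\[
\frac d{dt}\|v_x\|_{L^2}^2\le C\big(1+\|v_x\|_{L^2}^2\big)D .
\]
Since $D$ is integrable in time, $\|v_x\|_{L^2}$ is bounded. Also $|X(t)|\le C\sqrt t$ by \eqref{bounds}. Hence $\|w-\phi\|_{H^1}$ is bounded on bounded time intervals, and the solution is global.

The function $\|v_x\|_{L^2}^2$ is integrable on $(0,\infty)$, and its derivative is bounded above by the integrable function $CD$. It therefore tends to zero. Interpolation gives $\|v\|_{L^\infty}\to0$, and then $\dot X\to0$ by \eqref{Xdot}. This proves \eqref{asymptotic}. \qed

\section{Proof of Proposition \ref{mainprop}}\label{sec:prop}

\subsection{Large values of $Y$}
Suppose that $|Y|\ge1$. By \eqref{algebra} and $\frac23b<3$,
\[
b\Phi\Gamma\le3\Phi|\zeta q|\le\tfrac34\Phi^2q^2+3\zeta^2 .
\]
So the left-hand side of \eqref{key} is at most $(3+\frac1{400})\int\zeta^2$. Since
\[
\int\zeta^2\le\int(2\theta^2+2)=2Y+8\le10|Y|,
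\]
the estimate \eqref{key} follows.

\subsection{Small values of $Y$}
Suppose that $|Y|\le1$, and put
\[
S:=\int P^2\theta_s^2,\qquad Q:=\int s\,\theta^2\zeta^2 .
\]
By \eqref{P1}, we have $\int Pq^2\le S+Y^2$. We split $\cB=b\int s\Gamma+b\la\int\Gamma$.

\smallskip\noindent\textit{Step 1) The main part of $\cB$.}
The first identity in \eqref{algebra} and $2s=P+s^2$ give
\[
b\int s\Gamma=\frac b6\int Pq^2+\frac b6\int s^2q^2-\frac b3Q .
\]
Since $\frac b6\le\frac{17}{24}=\frac34-\frac1{24}$, $s\le\Phi$ and $b\ge3$, we obtain
\begin{equation}\label{s1}
b\int s\Gamma-\cG\le-\frac S{24}-Q+Y^2 .
\end{equation}

\noindent\textit{Step 2) The remainder.}
By \eqref{algebra} and Young's inequality,
\[
b\la\int\Gamma\le3\la\int|\zeta q|\le\frac{\e\la}{12}\int q^2+\frac{27\la}\e\int\zeta^2 .
\]
From \eqref{P2} we have $\int q^2\le6\int P\theta_s^2+Y^2$. Moreover, $\la\int P\theta_s^2\le\cD$ and $\la=10^{-4}\e$. Thus
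\begin{equation}\label{s2}
b\la\int\Gamma\le\frac\e2\cD+Y^2+\frac{27}{10^4}\int\zeta^2 .
\end{equation}

\noindent\textit{Step 3) The quadratic term.}
By \eqref{algebra}, $\zeta^2\le2q^2+2\theta^2\zeta^2$. Using \eqref{P3} and $P\le2s$, we get
\begin{equation}\label{s3}
\int\zeta^2\le S+6\int Pq^2+12Q\le7S+6Y^2+12Q .
\end{equation}

\subsection{Conclusion}
Note that $\frac{27}{10^4}+\frac1{400}<\frac1{168}$. Hence, for $|Y|\le1$, the estimates \eqref{s1}--\eqref{s3} bound the left-hand side of \eqref{key} by
\[
-\frac S{24}-Q+2Y^2+\frac{7S+6Y^2+12Q}{168}\le3Y^2 .
\]
Thus \eqref{key} holds in both cases. \qed

\section{Proof of Theorem \ref{decay}}\label{sec:decay}
In this section, $C$ may depend on $\e$ and $v_0$, but not on $t$ or on the parameters $r$ and $k$ introduced below. By Theorem \ref{main} and \eqref{Xdot}, $v$ is bounded in $H^1$, $\dot X^2\le CD$, $D\in L^1(0,\infty)$ and $D(t)\to0$.

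\subsection{A nonlocal conservation law}
Define
\[
h_0(x):=\int_{-\infty}^xv_0\,dy,\qquad h(t,x):=h_0(x)+\int_0^t\big(\dot X(1+\phi+v)-J\big)\,d\tau .
\]
Then $h_x=v$ by \eqref{veq}. By \eqref{J}, we have $J\in L^2_{loc}([0,\infty);L^2)$, and therefore
\begin{equation}\label{hreg}
h-h_0-X(t)(1+\phi)\in C([0,\infty);H^1).
\end{equation}
In particular, $h$ is bounded on bounded time intervals. Set
\[
\Lambda(t):=-\frac12\log\int_\R p(x)\,e^{-2h(t,x)}\,dx.
\]

\begin{lemma}\label{invariant}
For all $t\ge0$ and $x\in\R$,
\begin{gather}
\Lambda(t)=(1+\e)\big(X(t)-X_\infty\big),\label{law}\\
|h(t,x)-\Lambda(t)|\le C\min\Big\{(1+|x|)^{1/2},\ \sqrt{D(t)}\,(1+|x|)^{3/2}\Big\}.\label{hL}
\end{gather}
\end{lemma}

\begin{proof}
Let $W:=\phi+v$ and $R:=W_x+W^2-1$. Expanding the right-hand side, one checks that
\[
-J=\tfrac12R_x+(\e-W)R .
\]
Put $\varrho:=p\exp(2(1+\e)X-2h)$. Since $p'/p=2(\e-\phi)$, we have
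\[
\varrho_x=2(\e-W)\varrho,\qquad \varrho_t=\big(2\dot X(\e-W)+2J\big)\varrho .
\]
Hence $\varrho_t=\big((\dot X-R)\varrho\big)_x$. The function $\varrho$ decays exponentially in $x$ because $\e<1$, and $R=v_x+2\phi v+v^2$ lies in $L^2_{loc}([0,\infty);H^1)$. So $\int\varrho\,dx$ is constant in time. As $\Lambda(0)=-(1+\e)X_\infty$, this is \eqref{law}.

Next, let $d(x):=h(t,x)-h(t,0)$. The Cauchy--Schwarz inequality gives $|d|\le C|x|^{1/2}$. Since $|v|\le C\sqrt D(1+|x|)^{1/2}$, we also have $|d|\le C\sqrt D(1+|x|)^{3/2}$. Therefore
\[
e^{-2(\Lambda(t)-h(t,0))}=\int_\R p\,e^{-2d}\,dx
\]
lies between two positive constants, and differs from $1$ by at most $2\int p|d|e^{2|d|}\,dx\le C\sqrt D$. This proves \eqref{hL}.
\end{proof}

We use different antiderivatives on the two sides of the shock:
\[
h^-:=h,\qquad h^+:=h-2X+2X_\infty .
\]
They satisfy
\begin{equation}\label{hpm}
h^\pm_t=\dot X(v+\phi\mp1)-J .
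\end{equation}
Let $\kappa:=c_+/c_-\in(0,1)$, so that $1+\kappa=2/(1+\e)$. Then \eqref{law} gives the transmission condition
\begin{equation}\label{trans}
h^++\kappa h^-=(1+\kappa)(h-\Lambda).
\end{equation}

\subsection{An entropy estimate for the antiderivatives}
Let
\[
\chi_\pm:=\frac{1\pm\phi}2,\qquad K:=\frac{20}\e,\qquad \Theta(z):=\cosh(Kz)-1 .
\]
We will use the relations
\[
\Theta''=K^2(1+\Theta),\quad |\Theta'|\le K(1+\Theta),\quad |\Theta'''|\le K^3(1+\Theta),\quad \Theta'^2\le2K^2\Theta(1+\Theta).
\]

\begin{lemma}\label{antider}
Given $M>0$, there are $T$, $r_0\ge1$ and $C$ with the following property. Let $r\ge r_0$ and $0\le\eta\le M$, and let $g\in C^3(\R)$ satisfy
\begin{equation}\label{g}
\|g^{(j)}\|_{L^1}\le\eta r^{1-j},\qquad\|g^{(j)}\|_{L^\infty}\le\eta r^{-j},\qquad j=1,2,3.
\end{equation}
For either sign, put
\[
z^\pm:=h^\pm-g(x-c_\pm t),\qquad I_\pm:=\int_\R\chi_\pm\Theta(z^\pm)\,dx,\qquad B_\pm:=\int_\R\phi'\,\Theta(z^\pm)\,dx,
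\]
and suppose that $I_\pm(T)<\infty$. Then, for a.e. $t\ge T$,
\begin{equation}\label{Iineq}
\begin{aligned}
\frac{dI_\pm}{dt}+\int_\R\chi_\pm(z^\pm_x)^2\,dx
&\le\beta_\pm B_\pm+C\big(r^{-2}+r^{-1}|\dot X|\big)(I_\pm+\eta r)\\
&\quad+C\big(D+r^{-2}\big),
\end{aligned}
\end{equation}
where $\beta_-=-1/2$ and $\beta_+=2$.
\end{lemma}

\begin{proof}
We drop the index $\pm$ and put $y:=z_x=v-g'$. By \eqref{asymptotic} and \eqref{g}, we can choose $T$ and $r_0$ so that
\[
\omega:=|v|+|g'|+|\dot X|
\]
is smaller than any prescribed constant depending on $\e$, for all $t\ge T$ and $x\in\R$. From \eqref{J} and \eqref{hpm},
\[
z_t+(c-\dot X)y-\e y_x-\tfrac12y_{xx}=f_1+f_2+f_3,
\]
where
\begin{align*}
f_1&:=-(3\phi-\e)v^2-v^3,\\
f_2&:=\big(c-F'(\phi)\big)v+\dot X(\phi\mp1),\\
f_3&:=\dot Xg'+\e g''+\tfrac12g'''.
\end{align*}
On bounded time intervals, $z$ is bounded and $z_t\in L^2(\chi\,dx\,dt)$. Also $z(T)\in L^2(\chi\,dx)$. So we may multiply by $\chi\Theta'(z)$ and integrate by parts:
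\[
\frac{dI}{dt}=\pm\frac{c-\dot X}2B+E_1+E_2+\int_\R\chi\Theta'f_3\,dx,
\]
where
\begin{align*}
E_1&:=\int_\R\chi\Big(-\e\Theta''y^2+\frac14\Theta'''y^3+\Theta'f_1\Big)dx,\\
E_2&:=\int_\R\Big[\Big(\frac12\chi''-\e\chi'\Big)\Theta'y+\frac34\chi'\Theta''y^2+\chi\Theta'f_2\Big]dx.
\end{align*}

For $|v|\le1$ we have $|f_1|\le5v^2\le10(y^2+g'^2)$. Since $\e K^2=20K$ and $|y|\le\omega$ is small,
\[
E_1\le-\int_\R\chi y^2\,dx+10K\int_\R\chi(1+\Theta)g'^2\,dx .
\]

The term $E_2$ is localized at the shock, because
\[
|\chi'|+|\chi''|+\chi|\phi\mp1|+\chi|c-F'(\phi)|\le C\phi' .
\]
Using $\Theta'^2\le2K^2\Theta(1+\Theta)$, Young's inequality and the smallness of $\omega$, we get
\[
E_2\le\frac18B+C\int_\R\phi'(1+\Theta)\,\omega^2\,dx\le\frac14B+C\big(D+r^{-2}\big).
\]

By \eqref{g}, the function $g'^2+|f_3|$ is at most $C(r^{-2}+r^{-1}|\dot X|)$ in $L^\infty$, and at most $C(r^{-2}+r^{-1}|\dot X|)\eta r$ in $L^1$. Hence
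\[
\int_\R\chi(1+\Theta)\big(g'^2+|f_3|\big)\,dx\le C\big(r^{-2}+r^{-1}|\dot X|\big)(I+\eta r).
\]
Since $0<c_+<2<c_-$ and $\dot X$ is small, \eqref{Iineq} follows.
\end{proof}

We will integrate \eqref{Iineq} up to the time $t_r:=T+r^2$. By the Cauchy--Schwarz inequality and \eqref{bounds},
\begin{equation}\label{gronwall}
\int_T^{t_r}\big(r^{-2}+r^{-1}|\dot X|+D\big)\,dt\le C .
\end{equation}

\subsection{Proof of the decay estimate}
Fix a mollifier $\psi$ supported in $[-1,1]$, and let $\psi_r:=r^{-1}\psi(\cdot/r)$. If $G$ has bounded variation, then $G*\psi_r$ satisfies \eqref{g} with $\eta=C\operatorname{TV}(G)$, and
\begin{equation}\label{moll}
\|G-(G*\psi_r)(\cdot-x_0)\|_{L^1}\le(r+|x_0|)\operatorname{TV}(G).
\end{equation}
The functions $G$ used below have uniformly bounded variation. We can therefore fix $M$, $T$ and $r_0$ once and for all.

\smallskip\noindent\textit{Step 1) The incoming side.}
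For $k\ge0$, let
\[
G^-(x):=h_0(\min\{x,-k\}),\qquad g^-:=G^-*\psi_r,\qquad \eta_k:=\int_{-\infty}^{-k}|v_0|\,dx .
\]
Both $|G^-|$ and $\operatorname{TV}(G^-)$ are at most $\eta_k$. We use $g^-$ to define $z^-$, and write
\[
z^-(T)=\big[h(T)-h_0\big]+\big[h_0-G^-\big]+\big[G^--g^-(\cdot-c_-T)\big].
\]
All three terms are bounded, uniformly in $r$ and $k$. The first lies in $L^2(\chi_-dx)$ by \eqref{hreg}, and the second does so because it vanishes for $x<-k$. The third is estimated by \eqref{moll}. Since $\Theta(z)\le Cz^2$ on bounded sets, $I_-(T)\le C\eta_kr+C_k$, where $C_k$ is independent of $r$. Now \eqref{Iineq}, \eqref{gronwall} and Gronwall's lemma give
\begin{equation}\label{left}
I_-(t_r)+\int_T^{t_r}\Big(B_-+\int_\R\chi_-(z_x^-)^2\,dx\Big)dt\le C\eta_kr+C_k .
\end{equation}

\noindent\textit{Step 2) Transmission through the shock.}
Take $k=0$ in this step and the next. We define $z^+$ with $g^+:=G^+*\psi_{\kappa r}$, where
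\[
G^+(x):=\begin{cases}-\kappa\,h_0(x/\kappa),&x<0,\\ h_0(x)+2X_\infty,&x>0.\end{cases}
\]
Then $g^+(x)=-\kappa g^-(x/\kappa)$ for $x\le-\kappa r$. Consequently, the bounded function
\[
g^+(x-c_+t)+\kappa g^-(x-c_-t)
\]
vanishes at $x=0$ for $t\ge r$. Its $x$-derivative is $O(r^{-1})$. By \eqref{trans} and \eqref{hL}, the mismatch $\delta:=z^++\kappa z^-$ therefore satisfies
\[
|\delta|\le C(1+|x|)^{1/2},\qquad |\delta|\le C\big(\sqrt D+r^{-1}+\mathbf 1_{\{t\le r\}}\big)(1+|x|)^{3/2}.
\]
Since $\Theta$ is even and convex,
\[
\Theta(z^+)\le\kappa\,\Theta(z^-)+(1-\kappa)\,\Theta\Big(\frac\delta{1-\kappa}\Big)\le\Theta(z^-)+C\delta^2e^{C|\delta|}.
\]
We multiply by $\phi'$ and integrate, to find $B_+\le B_-+C(D+r^{-2}+\mathbf 1_{\{t\le r\}})$. Thus, by \eqref{left},
\begin{equation}\label{Bplus}
\int_T^{t_r}B_+\,dt\le Cr .
\end{equation}

\noindent\textit{Step 3) The outgoing side.}
The bounded function $h^+(T)-G^+$ lies in $L^2(\chi_+dx)$ by \eqref{hreg}. Together with \eqref{moll}, this gives $I_+(T)\le Cr$. From \eqref{Iineq}, \eqref{gronwall} and \eqref{Bplus} we obtain
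\begin{equation}\label{right}
I_+(t_r)+\int_T^{t_r}\int_\R\chi_+(z_x^+)^2\,dx\,dt\le Cr .
\end{equation}
We have $\chi_-+\chi_+=1$, $v=z^\pm_x+(g^\pm)'$ and $\|(g^\pm)'\|_{L^2}^2\le C/r$. Hence \eqref{left} and \eqref{right} imply
\[
\int_T^{t_r}\|v\|_{L^2}^2\,dt\le Cr .
\]
By \eqref{contraction}, $\int av^2\,dx$ is non-increasing. Therefore $\|v(T+r^2)\|_{L^2}^2\le C/r$ for every $r\ge r_0$. With \eqref{bounds}, this proves \eqref{rate}.

\subsection{Convergence of the shift}
We return to \eqref{left} with $k$ arbitrary. At the time $t_r$, using $z^2\le C\Theta(z)$ and \eqref{rate}, we get
\[
z^-(t_r,0)^2\le2\|z^-\|_{L^2(-\infty,0)}\|z^-_x\|_{L^2(-\infty,0)}\le C\big(\eta_k+C_kr^{-1}\big)^{1/2}.
\]
Since $|g^-|\le\eta_k$, it follows that
\[
\limsup_{t\to\infty}|h(t,0)|\le\eta_k+C\eta_k^{1/4}.
\]
Letting $k\to\infty$ gives $h(t,0)\to0$. Then $\Lambda(t)\to0$ by \eqref{hL}, and $X(t)\to X_\infty$ by \eqref{law}. The convergence in $H^1$ follows from \eqref{asymptotic} and \eqref{rate}.

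\subsection{Optimality of the rate}
Suppose that $m\ne0$. The function $G^+$ has the limits $0$ at $-\infty$ and $m$ at $+\infty$. By \eqref{right}, there is $C_1$ such that $\int_0^\infty z^+(t_r,x)^2\,dx\le C_1r$. Fix $L_1\ge2$ with $C_1/L_1\le m^2/64$.

For large $r$, the two intervals $c_+t_r\pm[L_1r,2L_1r]$ lie in $(0,\infty)$, and each contains a point where $|z^+(t_r,\cdot)|\le|m|/8$. At these points, $g^+(x-c_+t_r)$ is within $|m|/8$ of its corresponding limit, again for large $r$. So $h^+(t_r,\cdot)$ varies by at least $|m|/2$ on an interval of length $4L_1r$. Since $h^+_x=v$,
\[
|m|/2\le(4L_1r)^{1/2}\|v(t_r)\|_{L^2}.
\]
This is the stated lower bound, and the proof of Theorem \ref{decay} is complete. \qed

\appendix
\section{Proof of Theorem \ref{planar}}\label{app}
As in \cite{KO}, the transversal diffusion controls the deviation from the transversal average. Because the right-hand side of \eqref{key} grows only linearly in $Y$, we need no pointwise bound on the solution.

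Let $\langle\cdot\rangle$ denote the average in $x'$, and let $\nabla'$ and $\Delta'$ act in $x'$. Put $v:=w(t,x_1+X,x')-\phi(x_1)$, and define $\theta$ and $Y=Y(t,x')$ on each line $x'=\text{const}$. We choose $X$ by $\dot X=-640\langle Y\rangle$, $X(0)=0$. This equation is solved as in Section \ref{sec:main}.

Compared with Lemma \ref{identity}, the new terms are
\[
\Big\langle\int_\R av\Big(\e\Delta'v+\frac12\partial_{x_1}\Delta'v\Big)dx_1\Big\rangle
=\Big\langle\int_\R\Big(-\e a+\frac{a'}4\Big)|\nabla'v|^2\,dx_1\Big\rangle\le-\frac\e2\cD_\perp,
\]
where $\cD_\perp:=\langle\int_0^2|\nabla'\theta|^2\,ds\rangle$. Here we used $a'<0$ and $\Phi/P\ge1/2$. Applying Proposition \ref{mainprop} on each line, we get
\begin{equation}\label{multi}
\frac d{dt}\,\frac12\Big\langle\int_\R av^2\,dx_1\Big\rangle\le-320\langle Y\rangle^2+31\big\langle\min\{Y^2,|Y|\}\big\rangle-\frac\e2\cD_\perp .
\end{equation}

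Let $U(x'):=\|\theta(\cdot,x')\|_{L^2(0,2)}$, so that $Y=U^2-2$. Considering separately the cases $1\le U\le\sqrt3$, $U<1$ and $U>\sqrt3$, we find
\[
\min\{Y^2,|Y|\}\le10\,(U-\sqrt2)^2 .
\]
Put $\bar U:=\langle U^2\rangle^{1/2}$ and $\operatorname{Var}U:=\bar U^2-\langle U\rangle^2$. Then $(\bar U-\langle U\rangle)^2\le\operatorname{Var}U$ and $(\bar U-\sqrt2)^2\le\langle Y\rangle^2/2$. Hence
\[
\big\langle(U-\sqrt2)^2\big\rangle=\operatorname{Var}U+\big(\langle U\rangle-\sqrt2\big)^2\le3\operatorname{Var}U+\langle Y\rangle^2 .
\]
Since $|\nabla'U|^2\le\int_0^2|\nabla'\theta|^2\,ds$, the Poincar\'e inequality on the torus gives $\operatorname{Var}U\le L^2\cD_\perp/(4\pi^2)$. The right-hand side of \eqref{multi} is therefore at most
\[
-10\langle Y\rangle^2+\Big(\frac{930L^2}{4\pi^2}-\frac\e2\Big)\cD_\perp ,
\]
which is nonpositive when $L^2\le\e/64$. \qed

\end{document}
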